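# The modal logic EC5 is undecidable

Claude

*Autonomous unpublished manuscript*

## With complexity bounds for the other non-monotonic logics with axioms 4, 5 and B

**Abstract.** Dalmonte, Lellmann, Olivetti and Pimentel gave terminating hypersequent calculi with countermodel extraction for a family of non-normal modal logics. They asked how to extend them to the axioms 4, 5 and B, particularly without monotonicity. We show that no such extension exists in general: every logic between EC5 and ECN45 is undecidable and lacks the finite model property. Without axiom C we obtain terminating calculi, coNP proof search and polynomial countermodels for all the non-monotonic logics in question. With C, all of them are PSPACE-hard.

## 1. Background and results

A *logic* is a set of modal formulas that contains the tautologies and is closed under modus ponens, substitution and the rule RE: from φ↔ψ infer □φ↔□ψ. The least logic is E. Its extensions are named by listing their axioms:

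| Name | Axiom | Name | Axiom |
|---|---|---|---|
| M | □(p∧q) → □p | T | □p → p |
| C | □p∧□q → □(p∧q) | 4 | □p → □□p |
| N | □⊤ | 5 | ¬□p → □¬□p |
| P | ¬□⊥ | B | ¬p → □¬□p |
| D | ¬(□p∧□¬p) | | |

The rule RDₙ⁺ infers ¬(□φ₁∧…∧□φₙ) from ¬(φ₁∧…∧φₙ).

### Previous results

Vardi [12] gave NP upper bounds for satisfiability in neighbourhood logics without C, and PSPACE upper bounds in the presence of C. His study includes the introspection axioms. The PSPACE result is sometimes quoted as completeness [2, 3]. Ladner's method [6] gives hardness when M is also present, but I know of no published hardness proof for EC or ECN.

Dalmonte et al. [2] treat all combinations of M, C, N, P, D, T and RDₙ⁺. They give cut-free, invertible, terminating hypersequent calculi in which one failed branch yields a finite countermodel. Without C, proof search is in coNP and the countermodels have polynomial size. With C, a variant of the calculi gives a PSPACE upper bound. They leave open the extension to 4, 5 and B, "in particular in the non-monotonic case".

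For these three axioms, Indrzejczak [4] proved cut admissibility for some non-monotonic systems. Kopnev [5] proved the finite model property for E4, EMC4 and EMT4. The normal logics K5 and K45, which are EC5 and EC45 with M added, are coNP-complete [3].

### New results

**Theorem 1.** Let L be any logic with EC5 ⊆ L ⊆ ECN45. Then L is Σ⁰₁-hard, already on formulas of modal depth 4, and L is not the logic of any class of finite neighbourhood frames. In particular, EC5, ECN5, EC45 and ECN45 are undecidable.

These four logics therefore have no sound and complete calculus with effective, terminating proof search. The statement in the abstract of [12], that the complexity is "always in NP or PSPACE", cannot hold for them.

**Theorem 2.** Every logic L with EC ⊆ L ⊆ ECNT45 is PSPACE-hard. Moreover, for each n, some formula with O(n²) symbols is satisfiable on an L-frame, but on no L-frame with fewer than 2ⁿ worlds.

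This interval contains every extension of EC by any of N, P, D, T, 4, 5, B and RDₙ⁺. Together with the upper bound of [2], it shows that the extensions not using 4, 5 or B are PSPACE-complete.

**Theorem 3.** Let L extend E by any subset of {N, P, D, T, 4, 5, B} and possibly a rule RDₙ⁺. Then L is coNP-complete. It has an invertible hypersequent calculus, with cut restricted to polynomially many formulas, whose proof search has branches of polynomial length. Any failed branch yields a countermodel on an L-frame with polynomially many worlds and a polynomial-time computable operation □.

Theorem 3 overlaps with [2, 12]. What it adds is the uniform calculus, the systems with B, and the combinations of D or RDₙ⁺ with 4 and 5. Unlike the calculi of [2], these calculi are not cut-free.

## 2. Frames given by Horn clauses

A *neighbourhood frame* is a nonempty set W together with a family 𝒩(w) of subsets of W for each w∈W. Equivalently, it is an arbitrary operation on subsets of W, namely □X = {w : X∈𝒩(w)}. Truth sets satisfy ‖□φ‖ = □‖φ‖. An *L-frame* is a frame validating L.

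A *clause* is a pair (S,v), with *body* S⊆W and *head* v∈W. A set X *satisfies* the clause if S⊆X implies v∈X. In a *clause frame*, each world w is given a set of clauses, and 𝒩(w) consists of the sets satisfying all of them.

A clause (S,v) of w is *safe* if

$$\bigcap_{u\in S\cup\{w\}}\mathcal N(u)\ \subseteq\ \mathcal N(v)\ \subseteq\bigcup_{u\in S\cup\{w\}}\mathcal N(u).\tag{1}$$

It is *trivially safe* if 𝒩(v)=𝒩(u) for some u∈S∪{w}. This clearly implies (1).

**Lemma 4.** Every clause frame validates C and N. If all its clauses are safe, it validates 4 and 5. If every world w has the clause (∅,w), it validates T.

*Proof.* The sets satisfying a clause include W and are closed under intersection. This gives N and C. The claim about T is immediate.

Let (S,v) be a safe clause of w. If w∈□X and S⊆□X, the left inclusion of (1) gives v∈□X. So, when all clauses are safe, w∈□X implies □X∈𝒩(w). This is axiom 4.

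If w∉□X and S⊆W∖□X, the right inclusion gives v∉□X. So w∉□X implies W∖□X∈𝒩(w). This is axiom 5. ∎

## 3. Undecidability

Under C, each formula β determines an accessibility relation, obtained by considering only the neighbourhoods that include ‖β‖. Axiom 5 lets us impose Euclidean-like laws between selected pairs of these relations. We use these laws to compare consecutive rows of a tiling. In Kripke semantics, Horn conditions linking several relations are a known source of undecidability [7].

### 3.1 The tiling problem

A *row system* consists of a finite set Θ of tiles, relations Hor, Ver ⊆ Θ², and subsets Left, Start, Stop ⊆ Θ. A *row* is a nonempty sequence of tiles that begins in Left and has consecutive tiles related by Hor.

The system is *solvable* if there are rows x₀,…,xₘ of equal length, with m≥0, such that:

- consecutive rows are related letter by letter by Ver;
- x₀ ends in Start and xₘ ends in Stop.

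We use the following known fact. It is Σ⁰₁-hard to decide whether a finite set of Wang tiles tiles some rectangle with an entirely white boundary. Yang [13, Lemma 3.2] gives a reduction from Post's correspondence problem [10]. His 1×r tiles can be cut into unit squares by putting fresh colours on the new edges.

This problem reduces to solvability, as follows.

- Let Θ consist of the Wang tiles decorated with three flags, *bottom*, *right* and *top*. A flag may be set only if the corresponding edge is white.
- Hor requires horizontal matching, equal bottom flags and equal top flags.
- Ver requires vertical matching and equal right flags.
- Left consists of the tiles with a white left edge.
- Start requires the bottom and right flags. Stop requires the top flag.

A solution gives a rectangle with white boundary. Conversely, such a rectangle gives a solution if we flag its bottom row, right column and top row. Hence solvability is Σ⁰₁-hard.

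Fix a row system. Let I = Θ×ℤ₃×ℤ₃ be the set of *labels*. A label i=(t,c,r) has *tile* t and *position* (c,r). Put

- Next(i) = {(t′,c+1,r) : (t,t′)∈Hor};
- Up(i) = {(t′,c,r+1) : (t,t′)∈Ver};
- Inh(i) = Up(i) ∪ {(t′,c+1,r−1) : t′∈Θ};
- First = Left×{0}×ℤ₃.

Note that i∉Inh(i).

A *word* is a nonempty sequence i₁…iₙ of labels with i₁∈First and iₖ₊₁∈Next(iₖ). Let Ω be the set of words, Ωᵢ the set of words ending in i, and ε the empty sequence. For words x and y, write x↑y if they have equal length and each letter of y belongs to Up of the corresponding letter of x.

Call a word *marked* if it is reachable by zero or more ↑-steps from a word whose last tile is in Start. Numbering rows and columns modulo 3 shows that

> the system is solvable iff some marked word has its last tile in Stop.

### 3.2 The formula

Take a variable p, and variables qₖ for k∈I∪{0,∗}. The formulas λₖ = qₖ ∧ ⋀_{l≠k}¬q_l are pairwise contradictory.

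For i∈I, let πᵢ be the conjunction containing p if the tile of i is in Start, and ¬p if it is in Stop. Empty conjunctions are ⊤. Define, in this order,

$$
\begin{aligned}
\zeta_i&=\bigvee_{j\in I\setminus \mathrm{Inh}(i)}\lambda_j,\\
\beta_i&=\lambda_i\wedge\Box\zeta_i\wedge\neg\Box\bot,\\
\tau_i&=\lambda_0\wedge\pi_i\wedge\Box\neg\zeta_i\wedge\bigwedge_{j\in \mathrm{Next}(i)}\neg\Box\beta_j\wedge\bigwedge_{j\in \mathrm{Up}(i)}\bigl(p\to\Box(\beta_j\vee p)\bigr),\\
\alpha_i&=\beta_i\vee\tau_i,\\
\beta_*&=\lambda_*\wedge\bigwedge_{i\in I}\neg\Box\alpha_i,\\
\Phi&=\neg\Box\beta_*\wedge\Box\Bigl(\beta_*\vee\bigwedge_{i\in I}\Box\alpha_i\Bigr)\wedge\bigwedge_{i\in \mathrm{First}}\neg\Box\beta_i .
\end{aligned}
$$

The formula Φ is computable from the row system and has modal depth at most 4.

### 3.3 A solution refutes Φ in EC5

In this subsection ⊢ denotes provability in EC5, and w, v, u, o are maximal EC5-consistent sets. For k∈I∪{∗}, define

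> w Rₖ v iff βₖ∉v, and v contains every φ such that □φ∈w and ⊢βₖ→φ.

**Lemma 5.**

(a) If □(βₖ∨χ)∈w, then every Rₖ-successor of w contains χ. If also ¬□βₖ∈w, such a successor exists.

(b) If w Rₖ v, ⊢βₖ→¬□φ and □φ∈v, then □φ∈w.

(c) Let i∈I and j∈Inh(i)∪{∗}. If w Rᵢ v, w Rⱼ u and □¬ζᵢ∈v, then v Rⱼ u.

*Proof.* (a) The first claim follows from the definition. Suppose there is no successor. By Lindenbaum's lemma, there are φ₁,…,φₘ such that □φ_l∈w and ⊢βₖ→φ_l for each l, and ⊢⋀φ_l→βₖ. We may include βₖ∨χ among them, so m≥1. Their conjunction is provably equivalent to βₖ. Hence □βₖ∈w by C and RE.

(b) Otherwise ¬□φ∈w, so □¬□φ∈w by 5. The definition of Rₖ then gives ¬□φ∈v, a contradiction.

(c) We have βⱼ∉u because w Rⱼ u. Suppose □φ∈v and ⊢βⱼ→φ, and put φ′=φ∧¬ζᵢ. By C, □φ′∈v.

Since ζᵢ∧φ′ is contradictory, C and RE give ⊢□ζᵢ∧□φ′→□⊥. Thus ⊢βᵢ→¬□φ′, and (b) gives □φ′∈w.

As λⱼ is not a disjunct of ζᵢ, we have ⊢βⱼ→φ′. Hence φ′∈u, and so φ∈u. ∎

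**Proposition 6.** If the row system is solvable, then ¬Φ∈EC5.

*Proof.* Suppose Φ belongs to a maximal consistent set w_ε. By Lemma 5(a), there is an o with w_ε R_∗ o that contains every □αᵢ. By Lemma 5(b),

$$w\,R_*\,o\quad\text{implies}\quad \Box\alpha_i\in w\ \text{ for all } i\in I.\tag{2}$$

By induction on length, we choose for each word xi (with x possibly empty) a set w_{xi} such that

$$w_x\,R_i\,w_{xi},\qquad \tau_i\in w_{xi},\qquad w_{xi}\,R_*\,o .$$

The set w_x contains ¬□βᵢ, by Φ if x=ε and otherwise by the formula τ for the last letter of x. It contains □(βᵢ∨τᵢ) by (2). Lemma 5(a) supplies an Rᵢ-successor containing τᵢ. Lemma 5(c), with j=∗, gives the third property.

*Claim.* If x↑y and y∈Ωⱼ, then w_x Rⱼ w_y.

We use induction on length. For one-letter words x=i and y=j, apply Lemma 5(c) at w_ε.

Now suppose xi↑yj, where x and y are nonempty and y ends in j′. By induction, w_x R_{j′} w_y. We also have w_x Rᵢ w_{xi}. The position of i is that of j′ plus (1,−1), so i∈Inh(j′). Lemma 5(c) gives

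$$w_y\,R_i\,w_{xi}.$$

Since w_y Rⱼ w_{yj} and j∈Up(i), a second application gives w_{xi} Rⱼ w_{yj}. In both applications, the required formula □¬ζ is a conjunct of the appropriate τ. This proves the claim.

Suppose x↑y, y∈Ωⱼ and p∈w_x. The formula τ in w_x gives □(βⱼ∨p)∈w_x. By the claim and Lemma 5(a), p∈w_y.

By the conjuncts πᵢ, we have p∈w_x whenever the last tile of x is in Start. Hence p∈w_x for every marked x. But some marked x has its last tile in Stop, and then ¬p∈w_x. This is a contradiction. ∎

### 3.4 A model when there is no solution

For x∈Ω∪{ε} and y∈Ω, write x⇝y in each of the following cases:

- *child:* y=xj for some label j;
- *up:* x↑y;
- *diagonal:* y=x′j for some label j and some word x′ with x′↑x.

Only the first case can occur when x=ε. When x≠ε, the position of the last letter of y minus that of x is respectively

$$(1,0),\qquad(0,1),\qquad(1,-1).\tag{3}$$

**Lemma 7.** If x⇝y∈Ωᵢ, x⇝z∈Ωⱼ and j∈Inh(i), then y⇝z.

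*Proof.* If x=ε, then y=i and z=j both lie in column 0. Thus j∈Up(i) and y↑z.

Let x≠ε. The position of j minus that of i is (1,−1) or (0,1). Among the differences of the vectors (3) modulo 3, these arise in just two ways.

- The word y is up and z is a child. Then x↑y and z=xj, so y⇝z by the diagonal case.
- The word y is diagonal and z is a child. Then y=x′i with x′↑x, while z=xj and j∈Up(i). Hence y↑z. ∎

Define a clause frame with the following distinct worlds:

- the elements of Ω∪{ε};
- two worlds s and o;
- a world gᵢ for each i∈I;
- a world eᵢⱼ for each i∈I and j∈I∖Inh(i).

In particular, eⱼⱼ exists for every j. Put Sᵢ = {gᵢ} ∪ {eᵢⱼ : j∈I∖Inh(i)}. The clauses are as follows.

| World | Clauses |
|---|---|
| x∈Ω∪{ε} | (Sⱼ,y) whenever x⇝y∈Ωⱼ; and ({s},o) |
| o | (Sᵢ∪Sⱼ,s) for all distinct i,j∈I |
| s | all clauses of o; and (Sᵢ∪Ωᵢ,s) for each i∈I |
| eᵢⱼ | (∅,eⱼⱼ) |
| gᵢ | (∅,gᵢ); ({eⱼⱼ},eᵢⱼ) for each j∈I∖Inh(i); and (S∪{x},v) for each clause (S,v) of each x∈Ω |

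**Lemma 8.** All these clauses are safe. Hence the frame validates ECN45.

*Proof.* We first record two facts.

(i) *If X∈𝒩(u) for all u∈Sᵢ, then Sᵢ⊆X.* The clause of eᵢⱼ gives eⱼⱼ∈X. The clauses of gᵢ then give eᵢⱼ∈X and gᵢ∈X.

(ii) *If X∉𝒩(u) for all u∈Sᵢ, and Sⱼ⊆X, then j∈Inh(i).* Otherwise eᵢⱼ exists, and eⱼⱼ∈X gives X∈𝒩(eᵢⱼ).

The clauses of s and of eᵢⱼ, and the first two kinds of clauses of gᵢ, are trivially safe. Note also that 𝒩(s)⊆𝒩(o). We check (1) for the remaining clauses.

*The clause (Sᵢ∪Sⱼ,s) of o.* The right inclusion follows from 𝒩(s)⊆𝒩(o). If X lies in the intersection on the left, then Sᵢ∪Sⱼ⊆X by (i). Since X∈𝒩(o), we get s∈X. All clauses of s have head s, so X∈𝒩(s).

*The clause ({s},o) of x.* The left inclusion follows from 𝒩(s)⊆𝒩(o). For the right one, let X∈𝒩(o)∖𝒩(s). Then s∉X, and Sᵢ∪Ωᵢ⊆X for some i. Since X∈𝒩(o), it includes no Sⱼ with j≠i. So any clause of x whose body is included in X has body Sᵢ, and its head lies in Ωᵢ⊆X. Hence X∈𝒩(x).

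*The clause (Sᵢ,y) of x.* Let X lie in the intersection on the left. Then Sᵢ⊆X by (i), and so y∈X because X∈𝒩(x). The third kind of clause of gᵢ now shows that X satisfies every clause of y.

For the right inclusion, let X lie outside the union. Then X violates some clause of x. If this clause is ({s},o), it is also a clause of y. If it is (Sⱼ,z), then j∈Inh(i) by (ii), so it is a clause of y by Lemma 7. In either case X∉𝒩(y).

*The clause (S∪{x},v) of gᵢ.* We have just shown that (S,v) is safe at x. Enlarging the index set in (1) preserves both inclusions. ∎

**Proposition 9.** If the row system is not solvable, then Φ is satisfiable on this frame.

*Proof.* Make qᵢ true exactly on Sᵢ, q₀ exactly on Ω, q_∗ exactly at s, and p exactly on the marked words. Each λₖ has the same truth set as qₖ.

The set ‖ζᵢ‖ is the union of the Sⱼ with j∉Inh(i). It includes Sᵢ, contains eⱼⱼ for each j∉Inh(i), and contains no word. It is therefore a neighbourhood of every world in Sᵢ. The empty set is a neighbourhood of none of these worlds. Thus

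$$\|\beta_i\|=S_i .$$

We show that each x∈Ωᵢ satisfies τᵢ.

- It satisfies λ₀. It satisfies πᵢ because words ending in a Start tile are marked, while by unsolvability words ending in a Stop tile are not.
- The set ‖¬ζᵢ‖ includes Ω∪{o}, so it contains the heads of all clauses of x. Thus □¬ζᵢ holds.
- For j∈Next(i), the set Sⱼ violates the clause (Sⱼ,xj). Thus ¬□βⱼ holds.
- Let x be marked and j∈Up(i). A clause of x whose body is included in ‖βⱼ∨p‖ has the form (Sⱼ,y). By (3), x↑y, so y is marked. Thus □(βⱼ∨p) holds.

Consequently,

$$S_i\cup\Omega_i\ \subseteq\ \|\alpha_i\|\ \subseteq\ S_i\cup\Omega .$$

The table now shows that □αᵢ holds at o and throughout Ω, and fails at s. In particular, ‖β_∗‖={s}.

Finally, consider ε. The set {s} violates its clause ({s},o). For i∈First, the set Sᵢ violates its clause whose head is the one-letter word i. The heads of all its clauses satisfy ⋀□αᵢ. So Φ holds at ε. ∎

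**Proof of Theorem 1.** Let EC5⊆L⊆ECN45. By Proposition 6, Lemma 8 and Proposition 9,

> ¬Φ∈L iff the row system is solvable.

This proves Σ⁰₁-hardness.

If L were the logic of a class of finite frames, a row system would be unsolvable exactly when Φ is satisfiable on a finite frame validating C and 5. Unsolvability would then be recursively enumerable, which is impossible. ∎

## 4. PSPACE-hardness

We adapt Ladner's reduction [6] so that it does not use M. Let θ=Q₁p₁…Qₙpₙψ be a closed quantified Boolean formula with ψ quantifier-free. Write pₖ¹=pₖ and pₖ⁰=¬pₖ. Take new variables ℓ₁,…,ℓₙ,r₀,r₁. For a∈{0,1}, put

$$[k]\varphi=\Box(\ell_k\to\varphi),\qquad b_k^a=\neg\ell_k\wedge r_a,\qquad \delta_k^a=\neg\Box b_k^a\wedge\Box\bigl(b_k^a\vee(\ell_k\wedge p_k^a)\bigr).$$

Let ∘ₖ be ∧ if Qₖ=∀, and ∨ otherwise. Define Fₙ=ψ and

$$F_{k-1}=(\delta_k^0\circ_k\delta_k^1)\wedge[k]F_k\wedge\bigwedge_{j<k,\ a\in\{0,1\}}\bigl(p_j^a\to[k]p_j^a\bigr).$$

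Since Fₖ occurs only once in Fₖ₋₁, the formula F₀ has O(n²+|ψ|) symbols.

**If θ is false, then ¬F₀∈EC.** EC is complete for frames in which each 𝒩(w) is closed under binary intersection [1]. Consider a model on such a frame.

Suppose w satisfies δₖᵃ and [k]φ₁,…,[k]φₘ. The intersection of ‖bₖᵃ∨(ℓₖ∧pₖᵃ)‖ with all the sets ‖ℓₖ→φ_l‖ is a neighbourhood of w. It includes ‖bₖᵃ‖, which is not a neighbourhood of w. So it contains a world outside ‖bₖᵃ‖. That world satisfies ℓₖ, pₖᵃ and every φ_l.

In particular:

> (†) If w satisfies Fₖ₋₁ and δₖᵃ, then some world satisfies Fₖ∧pₖᵃ and agrees with w on p₁,…,pₖ₋₁.

By downward induction on k, if w satisfies Fₖ, then Qₖ₊₁pₖ₊₁…Qₙpₙψ is true under the values of p₁,…,pₖ at w. The case k=0 proves the assertion.

**If θ is true, then F₀ is satisfiable on an ECNT45-frame.** Take a tree of binary strings witnessing θ. A node of length k−1 has two children if Qₖ=∀ and one otherwise. Every leaf has length n and satisfies ψ.

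The worlds are the nodes x, a copy x′ of each node, and two further worlds d₀ and d₁. The valuation is as follows:

- ℓₖ holds exactly at the original nodes of length k;
- pⱼ holds exactly at the original nodes whose j-th bit exists and is 1;
- rₐ holds everywhere except at d₁₋ₐ.

Give dₐ the clause (∅,dₐ). For a node x of length k−1, give both x and x′ the clauses (∅,x) and (∅,x′), together with (‖bₖᵃ‖,xa) for each child xa. Leaves and their copies get only the first two clauses.

Every clause is trivially safe: for the last kind, the body contains the copy (xa)′. By Lemma 4, the frame validates C, N, T, 4 and 5.

Let x have length k−1<n. Both x and x′ lie in ‖bₖ⁰‖∩‖bₖ¹‖. So [k]φ holds at x whenever all children of x satisfy φ.

If xa is a child, then δₖᵃ holds at x. Indeed, ‖bₖᵃ‖ omits xa and so violates the corresponding clause. On the other hand, ‖bₖᵃ∨(ℓₖ∧pₖᵃ)‖ contains x, x′ and xa. It does not include the other possible body ‖bₖ¹⁻ᵃ‖, because it omits d₁₋ₐ.

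By downward induction, every node of length k satisfies Fₖ. In particular, the root satisfies F₀.

**Proof of Theorem 2.** For every L in the interval, θ is false iff ¬F₀∈L. This gives PSPACE-hardness by [11].

For the size bound, take all quantifiers universal and ψ=⊤. Then F₀ is satisfiable on an L-frame. By (†), every model of F₀ on such a frame realises all 2ⁿ assignments to p₁,…,pₙ. ∎

Axioms T and 5 imply B, and T yields P, D and every RDₙ⁺. This justifies the remark after Theorem 2.

## 5. The logics without M and C

Fix L as in Theorem 3, and let Λ be its set of axioms and additional rules. Since RD₁⁺ is equivalent to P, we assume that any rule RDₙ⁺ in Λ has n≥2. We call it RD.

Without changing L, close Λ under the following consequences.

1. RD yields P and D, by repeating arguments.
2. D, 4 and B yield T. Indeed, □p∧¬p implies □□p∧□¬□p, contradicting D.
3. P together with 5 or B yields N. Either axiom gives □¬□⊥, and ¬□⊥ is a theorem.
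4. D, B and 5 yield N. Axiom B gives □¬□⊥, and D then gives the theorem ¬□□⊥. Axiom 5 gives its box, and RE gives N.

The proof has two steps. A failed branch defines a partial operation □, and we then extend it to a total operation satisfying Λ. The second step follows the classical method of deciding word problems by embedding partial algebras [8, 9].

### 5.1 The calculus

Given φ, let Σ consist of ⊤, ⊥ and the subformulas of φ, and let m=|Σ|. Let Σ⁺ consist of all formulas

$$\mu(\neg\Box)^jA,$$

where A∈Σ, 0≤j≤m+4, and μ is a string of at most seven symbols from {¬,□}. This set has O(m²) elements and is closed under subformulas.

A hypersequent is a finite multiset of *components* Γ⇒Δ, where Γ,Δ⊆Σ⁺. It is *initial* if some component is a weakening of A⇒A, of ⊥⇒, of ⇒⊤, or of one of the following sequents for an axiom in Λ:

| Axiom | Sequent | Axiom | Sequent |
|---|---|---|---|
| N | ⇒ □⊤ | 4 | □A ⇒ □□A |
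| P | □⊥ ⇒ | 5 | ⇒ □A, □¬□A |
| D | □A, □¬A ⇒ | B | ⇒ A, □¬□A |
| T | □A ⇒ A | | |

The rules are these.

- The usual propositional rules, with principal formulas kept in the premisses, as in [2].
- Context-sharing cut on formulas of Σ⁺.
- **(e)** From G | A⇒A′ and G | A′⇒A infer G, provided some component of G has □A on the left and □A′ on the right.
- **(r)**, if RD∈Λ. From G | A₁,…,Aₙ⇒ infer G, provided some component of G has □A₁,…,□Aₙ on the left. Repetitions are allowed.

By induction on derivations, every derivable hypersequent has a component Γ⇒Δ with ⋀Γ→⋁Δ∈L. For (e) and (r), either G already has such a component, or we apply RE or RD to the new components. Thus the calculus is sound.

Weakening preserves initial hypersequents and side conditions, so it is admissible. Each premiss is a weakening of its conclusion. Hence all rules are invertible.

Search backwards from ⇒φ, stopping at initial hypersequents and observing these restrictions:

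- Apply cut or a propositional rule only if it enlarges the active component in every premiss.
- Apply (e) only if no component has A and A′ on opposite sides.
- Apply (r) only if no component has all of A₁,…,Aₙ on the left.

On a branch, (e) is used at most once for each pair, and (r) at most once for each n-tuple. Each component grows at most 2|Σ⁺| times. Since n is fixed, branches have polynomial length.

Suppose a branch ends in a non-initial hypersequent to which no rule applies. Let W be its set of components, and let |A| be the set of components with A on the left. Each component partitions Σ⁺, and the map A↦|A| respects the Boolean connectives.

Saturation under (e) makes

$$\Box|A|:=|\Box A|\qquad(\Box A\in\Sigma^+)$$

a well-defined partial operation on subsets of W. Write −X for the complement of X, and put fX=−□X. The members of Λ correspond to the following conditions:

| | Condition | | Condition |
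|---|---|---|---|
| N | □W=W | 4 | □X⊆□□X |
| P | □∅=∅ | 5 | fX⊆□fX, that is, fX∩ffX=∅ |
| D | □X∩□(−X)=∅ | B | −X⊆□fX, that is, ffX⊆X |
| T | □X⊆X | RD | ⋂Xᵢ=∅ implies ⋂□Xᵢ=∅ (n sets) |

If RD∈Λ, its condition holds wherever □ is defined, by saturation under (r). The axioms in Λ hold at every set X=|μ(¬□)ʲA| with A∈Σ, j≤m+4 and μ of length at most four. This is because the corresponding initial sequents lie within Σ⁺. We use the axioms only at such sets.

Let 𝒜={|A| : A∈Σ}.

### 5.2 Completing the partial operation

**Lemma 10.** There are a nonempty set K of polynomial size and a total operation □′ on the subsets of W′=W×K such that □′ satisfies the conditions for Λ and agrees with □ on 𝒜. Here X⊆W is identified with X×K.

*Proof.* Put

$$\mathcal D=\{X,-X:X\in\mathcal A\},\qquad \mathcal D_1=\mathcal D\cup\{\Box X,fX:X\in\mathcal D\}.$$

Both families contain ∅ and W and are closed under complement. Write f′X=−□′X. Unless specified otherwise, K is a singleton. In each case we verify only the conditions belonging to Λ.

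**Case 1: T∈Λ, or neither B nor RD is in Λ.**

Put □′X=□X for X∈𝒟, and □′X=X otherwise. Conditions N, P, D and T are immediate. If RD is present, it follows from T.

For X∉𝒟, the operation □′ fixes X and −X, which gives 4, 5 and B. If X and □X both lie in 𝒟, these conditions are inherited from □.

If X∈𝒟 and □X∉𝒟, then □′ fixes □X and fX, giving 4 and 5. If B is present, so is T, and −X⊆fX=□′fX.

**Case 2: D,T∉Λ.**

Here RD∉Λ. Let K=W×{0,1}. The map (u,v,a)*=(v,u,1−a) is an involution of W′ without fixed points. Since |K|≥2, neither a singleton nor its complement has the form X×K.

Keep f′=f on 𝒟, and on those X∈𝒟₁ for which fX=∅. Every other X⊆W′ is nonempty. For such an X, choose z with z*∈X and put f′X={z}, subject to two requirements.

- If X∈𝒟₁, take z∈fX. This is possible with z=(u,v,0), where u∈fX and v∈X.
- If X omits exactly one point, take that point as z.

Necessarily f′{z}={z*} for every z.

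If f′X={z} was chosen in this way, then f′f′X={z*} is included in X and disjoint from {z}. This gives B and 5. Also, □′X=−{z} is fixed by □′, which gives 4.

If X∈𝒟₁ and fX=∅, the outer boxes in 4, 5 and B are applied to W or ∅, where nothing has changed.

If X∈𝒟, the outer boxes are applied to sets Y∈𝒟₁, and these satisfy □′Y⊇□Y. The three inclusions are therefore preserved. Conditions N and P are unchanged.

**Case 3: Λ={D,B}.**

Write ◇Y=−□(−Y). By D, □Y⊆◇Y for Y∈𝒟₁. Call Y *tight* if □Y=◇Y. The complement of a tight set is tight.

Let Y∈𝒟₁ be tight, and put Z=□Y, so that −Z=□(−Y). Condition B at Y and at −Y gives −Y⊆□(−Z) and Y⊆□Z. Condition D at Z then forces

$$\Box Z=Y,\qquad \Box(-Z)=-Y.$$

So the family 𝒯={Y,□Y : Y∈𝒟₁ tight} consists of tight sets and is closed under complement. On it, □ is an involution commuting with complement.

Take |K|=max(3,|𝒟₁|). For each complementary pair of non-tight sets in 𝒟₁∖𝒟, choose a representative Y, a world u∈◇Y∖□Y, and an element k∈K used for no other pair. Put

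$$Z_Y=(\Box Y\times K)\cup\{(u,k)\},\qquad Z_{-Y}=-Z_Y.$$

These sets are pairwise distinct, and none has the form X×K. They satisfy □Y⊆Z_Y and □(−Y)⊆Z_{−Y}.

Let □′ agree with □ on 𝒟∪𝒯. Let it exchange Y and Z_Y for each non-tight Y∈𝒟₁∖𝒟, and fix all remaining sets.

Every set outside 𝒟 now lies in a complement-closed family on which □′ is an involution commuting with complement. Conditions D and B hold on any such family. On 𝒟, condition D is unchanged, and B is preserved because □′Y⊇□Y for all Y∈𝒟₁.

In the last two cases we ensure that

$$\text{for every }X,\quad \Box'X=\varnothing,\quad\text{or else }\Box X\text{ is defined and }\Box'X\subseteq\Box X.\tag{4}$$

This preserves P, D and RD.

**Case 4: RD∈Λ, B,T∉Λ, and either 4∈Λ or 5∉Λ.**

If 4∉Λ, let 𝒪 be empty. Otherwise let 𝒪 consist of the sets □X for X∈𝒟, together with their complements if 5∈Λ. Every Y∈𝒪 satisfies Y⊆□Y.

Put □′X=□X on 𝒟, □′X=X on 𝒪∖𝒟, and □′X=∅ elsewhere. Then (4) holds, N is preserved, and Y⊆□′Y for all Y∈𝒪.

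If 4∈Λ, every value of □′ lies in 𝒪∪{∅}, so 4 holds. If 5∈Λ, then N∈Λ and every value of f′ lies in 𝒪∪{W}, so 5 holds.

**Case 5: none of the previous cases applies.**

Then D∈Λ and T∉Λ. Either B∈Λ and Λ≠{D,B}, or else B∉Λ and Λ contains RD and 5 but not 4. By the closure of Λ, in both situations N∈Λ and 4∉Λ.

Start with ℰ={fʲX : X∈𝒜, 0≤j≤3}. Call X∈ℰ an *exit* if fX∉ℰ. There are at most m exits.

If B∉Λ, there are no exits. To see this, write Xⱼ=fʲX. Condition 5 gives Xⱼ∩Xⱼ₊₁=∅ for j=1,2,3. Then RD gives Xⱼ₊₁∪Xⱼ₊₂=W for j=1,2. Hence X₃=−X₂ and X₄=X₂.

While two distinct exits have the same image under f, add that image to ℰ. Each addition lowers the number of exits, so there are at most m additions. At the end:

- f is injective on the exits;
- each exit has the form fY with Y∈ℰ;
- each member of ℰ is fʲX for some X∈𝒜 and j≤m+3.

Put f′=f on ℰ. For each exit X, put f′(fX)=X. On all other sets, let f′ take the value W.

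Condition (4) holds, since exits exist only when B∈Λ, and then □′(fX)=−X⊆□fX. Condition N is unchanged.

At non-exits in ℰ, conditions B and 5 are inherited. For an exit X, the operation f′ exchanges X and fX, so B holds at both sets. If 5∈Λ, these two sets are disjoint, because X=fY for some Y∈ℰ. So 5 holds at both as well. At any other set X, we have f′f′X=fW=∅ by N, which gives B and 5. ∎

**Proof of Theorem 3.** If all branches of the search end in initial hypersequents, then φ∈L by soundness.

Otherwise, apply Lemma 10 to a failed branch. The result is an L-frame with polynomially many worlds. Interpret each variable p∈Σ by |p|×K. Induction gives ‖A‖=|A|×K for every A∈Σ. The component descending from ⇒φ still has φ on the right, so the model refutes φ. Hence φ∉L.

Making each choice in Lemma 10 by taking the first available element makes □′ computable in polynomial time.

Thus φ∉L iff some branch of polynomial length fails, and L is in coNP. Finally, L is valid on the frame with □X=X, so its box-free fragment is classical propositional logic. This gives coNP-hardness. ∎

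## 6. Remaining questions

The results do not determine the exact complexity of the logics that combine C with 4, 5 or B outside the interval of Theorem 1. For example, for EC4, ECB and ECD5 we have proved only PSPACE-hardness. We also leave open whether the restricted cut in Theorem 3 can be eliminated in a calculus with blocks in the style of [2].
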